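# Marginal Decisions Suffice: A Square-Root Law for Bayesian Multiple Testing under Arbitrary Prior Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** When hypotheses are dependent, it is natural to expect that deciding them jointly will do better than ranking them by their marginal posterior probabilities. Ranking is known to be optimal in expectation. For the errors actually committed, optimality has been established only under restrictions on the dependence.

We determine the largest possible gain from joint decisions, up to logarithmic factors, for $m$ hypotheses with a completely arbitrary joint prior, observed as two-point means in Gaussian noise whose covariance has bounded eigenvalues. For most signal strengths, the marginal list commits at most about $m^{1/2}$ more false discoveries than any joint rule of the same size. Its own number of false discoveries is also determined by the marginal probabilities to within about $m^{1/2}$. At every signal strength both statements hold with $m^{3/4}$. They are simultaneous over all list sizes, they have dimension-free versions for sparse signals, and both exponents are sharp.

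Marginal ranking is therefore asymptotically optimal for controlling the false discovery proportion, with no mixing, ergodicity or exchangeability assumption. When fewer than $m^{1/2}$ false discoveries are tolerated, joint decisions can gain a polynomial factor, whose exponent we identify. A qualitative version covers composite hypotheses with arbitrarily dependent effect sizes.

## 1 Introduction

Hypotheses tested in spatial statistics, imaging and genomics are seldom independent. A Bayesian analysis can use their dependence at two stages. It can enter the posterior distribution, so that each hypothesis borrows strength from all the data. It can also enter the decision, so that the rejection set is chosen from the joint posterior rather than from its marginals. Chandra and Bhattacharya (2019) argued that the second stage should not be neglected, and proposed a non-marginal procedure computed by simulated annealing. Their work raises a basic question: how much can any joint rule gain?

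For criteria such as the false discovery rate (FDR) of Benjamini and Hochberg (1995), the answer is known. Given the size of the rejection set, these criteria are linear in the unknown states, so ranking by marginal posterior probabilities is optimal. See Müller et al. (2004), Sun and Cai (2009), Xie et al. (2011) and Heller and Rosset (2021).

An expectation, however, conceals the main danger of dependence, which is that errors may occur together. Criteria that detect this, such as the false discovery exceedance (Genovese and Wasserman, 2006) and the familywise error rate, depend on the whole joint posterior. Methods for spatial data nevertheless build their rejection sets from marginal probabilities (Sun et al., 2015; Bolin and Lindgren, 2015). Basu et al. (2021) proved that such a ranking is optimal for exceedance control under independence and in an exchangeable Gaussian model. Nie and Wu (2023) found the optimal power under high-probability control of the false discovery proportion (FDP) for independent data, and also treated weakly dependent data. We know of no such result for a general prior.

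In this article we impose no condition on the dependence in the prior. We compare realized numbers of false discoveries, so that one theorem serves all the criteria above. The gain from joint decisions turns out to be of order $m^{1/2}$, up to logarithms, for most signal strengths. This is the order of the ordinary fluctuations in a problem with independent hypotheses.

The closest mathematical work concerns overlap concentration in Bayesian inference (Montanari, 2008; Barbier, 2021; Chen and Issa, 2025) and stochastic localization (Eldan, 2020). The standard estimate there says that the squared Frobenius norm of the posterior covariance is $O(m)$ on average over the signal strength. For a data-dependent rejection set, this gives an error of order $m^{3/4}$ on average. To reach $m^{1/2}$, we show that the noise in the individual observations prevents the ranking from aligning with directions of large posterior variance, wherever the list is cut. Two borrowed tools make this possible. One is Stein's (1981) variance identity. The other is the exponential mechanism of McSherry and Talwar (2007), which we use, as Bassily et al. (2016) did, to replace a worst-case choice by a stable one.

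Section 2 defines the gain from joint decisions. Section 3 contains the main theorem and its consequences for error control. Section 4 shows that the rates are sharp, and Section 5 treats composite hypotheses. We conclude in Section 6. All proofs are in the supplementary material, whose sections and equations carry the label "S".

## 2 Measuring the gain from joint decisions

### 2.1 The model

Let $r_i=1$ if the $i$-th alternative is true and $r_i=0$ otherwise. The vector $r\in\{0,1\}^m$ has an arbitrary prior $\Pi$. Let $K\in\{1,\dots,m\}$ be such that $\sum_i r_i\le K$ almost surely; the choice $K=m$ is always allowed. We observe

$$X=r+t^{-1/2}Z,\qquad Z\sim N(0,\Sigma),\qquad 0\prec\Sigma\preceq I, \tag{1}$$

with $Z$ independent of $r$. The signal strength $t$ is proportional to the sample size. Any other bound on the eigenvalues of $\Sigma$ can be absorbed into $t$.

Model (1) covers unequal known effect sizes. It also covers regression on a design matrix $D$ with $D^TD\succeq I$, by taking $\Sigma=(D^TD)^{-1}$. Covariates and other side information can be absorbed into $\Pi$.

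Write $v_i=P(r_i=1\mid X)$, with ordered values $v_{(1)}\ge\dots\ge v_{(m)}$. The *marginal list* $M_k$ consists of the indices of the $k$ largest $v_i$, with ties broken by index. For any rejection set $S$, the number of false discoveries is

$$V(S)=\sum_{i\in S}(1-r_i).$$

The threshold rule of Müller et al. (2004) and the posterior FDR rule of Newton et al. (2004) both report $M_k$ for some data-dependent $k$.

### 2.2 A measure that does not depend on the criterion

Two rejection sets of equal size differ by the same amount in their false discoveries and in their false non-discoveries. It is therefore enough to compare $V$.

**Definition 2.1.** For $0\le\eta\le1/2$, let $\Delta_\eta=\Delta_\eta(X)$ be the smallest nonnegative number such that

$$E\big[\{V(M_k)-V(S)\}_+\,\big|\,X\big]\le\Delta_\eta
\qquad\text{and}\qquad
\operatorname{Var}\{V(M_k)\mid X\}\le\Delta_\eta^2 \tag{2}$$

for every $k$ with $v_{(k)}\ge\eta$ and every set $S$ of size $k$.

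The positive part in (2) lies inside the expectation. Thus a competitor receives credit whenever it does better than the marginal list, and no penalty when it does worse. Both $k$ and $S$ may be chosen in any way after seeing the data. The quantity $\Delta_0$ covers all lists, while $\eta>0$ excludes lists that extend to hypotheses with $v_i<\eta$.

## 3 Near-optimality of the marginal ranking

### 3.1 The square-root law

Fix $t_0>0$. Throughout, $A\lesssim B$ means that $A$ is at most $B$ times a constant depending only on $t_0$. We write $E_t$ for expectation under (1).

**Theorem 3.1.** *For $0<\eta\le1/2$ put $n=2+\min(m,K/\eta)$ and $L=\log(n/\eta)$. For $\eta=0$ put $n=m+2$ and $L=\log n$. For every prior, every $\Sigma$ as in (1), every $t\ge t_0$ and every $0<\delta\le1$,*

$$\frac1\delta\int_t^{t+\delta}E_s\,\Delta_\eta^2\,ds\ \lesssim\ \frac{n\,L^5}{\delta}, \tag{3}$$

$$E_t\,\Delta_\eta^2\ \lesssim\ n\sqrt K\,L^{11/2}. \tag{4}$$

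By Markov's inequality, (3) gives $E_s\Delta_\eta^2\lesssim nL^6/\delta$ outside a fraction $1/L$ of the window. Ignoring logarithms, $\Delta_0$ is therefore at most of order $m^{1/2}$ for most signal strengths and $m^{3/4}$ for all of them. For fixed $\eta>0$ the corresponding orders are $K^{1/2}$ and $K^{3/4}$, however large $m$ is.

### 3.2 Controlling the FDP and the number of false discoveries

Chebyshev's inequality gives, for any data-dependent $k$ with $v_{(k)}\ge\eta$ and any $x>0$,

$$P\Big(\Big|\frac{V(M_k)}k-\frac1k\sum_{i\in M_k}(1-v_i)\Big|>x\ \Big|\ X\Big)\le\frac{\Delta_\eta^2}{k^2x^2}.$$

So the usual posterior FDR also measures the realized FDP, under every prior. The next result compares marginal lists with the best joint rule under a posterior tail constraint.

**Corollary 3.2.** *Let $0<\alpha\le1/2$ and write $\Delta=\Delta_\eta$. Let $S$ be any set of size $k$, with $v_{(k)}\ge\eta$, such that $P\{V(S)>u\mid X\}\le\alpha$.*

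*(a) The list $M_k$ satisfies the same constraint with $u$ replaced by $u+(4+\alpha^{-1/2})\Delta$.*

*(b) If $u$ is an integer, then $P\{V(M_j)>u\mid X\}\le\alpha$ for every $j\le k$ with*

$$j\,(u+4\Delta)\le k\,\max\{u-\alpha^{-1/2}\Delta,\ \alpha(u+1)\}.$$

*(c) Let $u=\gamma k$ with $0<\gamma<1$, and let $0<\kappa\le\min(\gamma,1-\gamma)/2$. Put*

$$s=\big\lceil(4+\alpha^{-1/2})\Delta/\kappa\big\rceil,\qquad D_\kappa=\#\{i:|1-v_i-\gamma|\le\kappa\}.$$

*If $k\ge2D_\kappa+2s$, then $P\{V(M_{k-s})>\gamma(k-s)\mid X\}\le\alpha$. Moreover, $E_tD_\kappa\le c\,\kappa K$ for $t\ge t_0$, where $c$ depends only on $\gamma$ and $t_0$.*

To interpret (c), suppose that the best joint rule makes of the order of $m$ discoveries, and take $\kappa=1/L$. With probability tending to one, a marginal list then meets exactly the same exceedance constraint and loses only $O(L\Delta)=o(m)$ discoveries.

Part (b) locates the tolerance at which joint decisions begin to matter. For most signal strengths, if $u=m^a$ with $a>1/2$, a marginal list retains a fraction $1-o(1)$ of the discoveries. If $a<1/2$, it retains a fraction at least $m^{a-1/2-o(1)}$, up to rounding.

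## 4 Sharpness, and when joint decisions are needed

**Theorem 4.1.** *Let $\Sigma=I$ and fix $t>0$.*

*(a) Fix $\zeta\in(0,1/4)$ and $0<\beta<\alpha\le1/2$. For $m=2k$ there is a prior, not depending on $t$, with the following properties as $k\to\infty$.*

1. *$E_t\Delta_0\ge(1-\beta-o(1))\,k^{1/2-\zeta}$.*
2. *A fixed set $A$ of size $k$ satisfies $P\{V(A)>0\mid X\}\le\alpha$ with probability at least $1-\beta/\alpha$.*
3. *For $0\le a\le1/2-2\zeta$, with probability tending to one, no list $M_j$ with $j\ge k^{1/2+a+2\zeta}$ satisfies $P\{V(M_j)>k^a\mid X\}\le\alpha$.*

*(b) For all large $K$ there is a prior with exactly $K$ true alternatives for which $E_t\Delta_{1/2}^2\ge c\,K^{3/2}$, where $c>0$ depends only on $t$.*

Part (a) shows that the exponents in (3) and in Corollary 3.2(b) cannot be improved. In particular, under familywise error control a joint rule may make $m/2$ discoveries where every marginal list makes only about $\sqrt m$. Part (b) shows that the exponent in (4) cannot be improved. Hence the averaging in (3) cannot be removed.

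## 5 Composite hypotheses

Now let $\theta\in\mathbb R^m$ have an arbitrary prior, and let $X=\theta+t^{-1/2}Z$ with $Z$ as in (1). We test $H_{0i}:\theta_i\in\Theta_0$ for a nonempty closed set $\Theta_0$. This includes point nulls and the one-sided hypotheses considered by Chandra and Bhattacharya (2019).

Put $r_i=1\{\theta_i\notin\Theta_0\}$, and define $v_i$, $M_k$ and $V$ as before. Let

$$R_k(t)=\frac1k\,E_t\max_{|S|=k}E\big[\{V(M_k)-V(S)\}_+\mid X\big]+\frac1k\,E_t\big|V(M_k)-E\{V(M_k)\mid X\}\big|.$$

Alternatives very close to the null cannot be told apart from it. We count them by $N_b=E\,\#\{i:0<\operatorname{dist}(\theta_i,\Theta_0)<b\}$.

**Theorem 5.1.** *For all $t_0,\delta,b>0$ there is a sequence $\epsilon_k\to0$, depending only on $t_0,\delta,b$, such that for every $m\ge k$, every prior, and every $\Sigma$ and $\Theta_0$ as above,*

$$\frac1\delta\int_{t_0}^{t_0+\delta}R_k(t)\,dt\le\epsilon_k+\frac{24N_b}{k}.$$

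If the alternatives are separated from the null, the average tends to zero as $k\to\infty$, uniformly in $m$. For one-sided hypotheses it also tends to zero when $k$ is proportional to $m$ and the marginal prior densities are uniformly bounded. Neither conclusion restricts the dependence among the effect sizes.

## 6 Summary and conclusion

Dependence can be very valuable in computing the probabilities $v_i$. Once they are computed, our results show that little is gained by using dependence again to choose the rejection set, provided that the tolerated number of errors is well above the square root of the number of tests. In that regime, sorting can replace a search over $2^m$ decision configurations. Below the square root, the case for joint decisions is valid, and the gain can be polynomial.

The results have limits. They concern the posterior of a correctly specified model. The sharp rates are proved for two-point means, Theorem 5.1 is only qualitative, and we have not optimized the logarithms. Some restriction on the noise is necessary: if all the $r_i$ are equal and the noise has a fixed positive equicorrelation, the FDP remains uncertain however large $m$ is. Finally, the modified FDR of Chandra and Bhattacharya (2019) also depends on where errors occur. We do not claim that a marginal list optimizes it.

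# Supplementary Material

## S-1 Notation and a reduction

Until the last step in the proof of Theorem 3.1, we assume $\eta>0$. Put $\varepsilon=n^{-2}$ and

$$C=\operatorname{Cov}(r\mid X),\qquad \nu_i=v_i(1-v_i),\qquad \omega_i=(v_i+\eta)(1-v_i+\varepsilon),$$

$$\mathcal F(t)=E_t\sum_{i,j}\frac{C_{ij}^2}{\omega_i^2}.$$

We use repeatedly that $L>1$ and $\sum_iv_i\le K\le n$. In particular, $v_{(k)}\ge\eta$ implies $k\le n$.

**Reduction to independent noise.** Fix $t$ and put $Q=\Sigma^{-1}-I\succeq0$. Given $r$, take independent vectors

$$y\sim N\big(t(r-\tfrac12\mathbf 1),\,tI\big),\qquad y^\circ\sim N(tQr,\,tQ).$$

The sum $y+\frac t2\mathbf 1+y^\circ$ is sufficient for $r$. It has the same joint law with $r$ as $t\Sigma^{-1}X$. Conditioning on $y^\circ$ only replaces $\Pi$ by another prior with the same support. So, for bounds at a fixed $t$ that hold for all priors, we may assume $\Sigma=I$ and take $y$ as the data.

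In this reduced model the posterior is proportional to $\Pi(r)e^{\langle y,r\rangle}$. Write $\ell_i=\operatorname{logit}v_i$ and $\partial_j=\partial/\partial y_j$. Then

$$\ell_i=y_i+h_i(y_{-i}),\qquad \partial_jv_i=C_{ij},\qquad \partial_j\ell_i=C_{ij}/\nu_i\in[-1,1], \tag{S-1}$$

where $h_i$ does not depend on $y_i$. The marginal density $f$ of $y$ is a constant multiple of $e^{-|y|^2/2t}\sum_r\Pi(r)e^{\langle y,r-\mathbf 1/2\rangle}$. Hence $\log f+|y|^2/2t$ is convex, which gives

$$f(y)\le e^{|u|^2/2t}\,\frac{f(y+u)+f(y-u)}2 \tag{S-2}$$

for all $y$ and $u$. A coordinate with constant $r_i$ has $\ell_i=\pm\infty$ and zero covariances. We omit such coordinates from sums involving $C$ or derivatives.

## S-2 Three lemmas

### S-2.1 The size of the posterior covariance

**Lemma S.1.** *We have $\int_0^\infty\mathcal F(t)\,dt\lesssim nL$. Moreover, $\mathcal F(t)\lesssim n\sqrt K L^{3/2}$ for every $t\ge t_0$.*

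The first bound is a weighted form of the classical formula for the derivative of the minimum mean square error (Guo et al., 2011; Eldan, 2020). The second bounds a derivative through the score function, as in the familiar square-root bound on the total influence of a monotone function.

*Proof.* Let $G(v)=-\log(v+\eta)-\log(1-v+\varepsilon)$, so that $G''(v_i)\ge1/(2\omega_i^2)$. If $m\le K/\eta$, put $G_0=G$. Otherwise put $G_0(v)=G(v)-G(0)-G'(0)v$.

In the first case, $|G_0|\lesssim L$ and $|G_0'(v)|\le(v+\eta)^{-1}+(1-v+\varepsilon)^{-1}$. In the second case, convexity and direct computation give

$$0\le G_0(v)\le v\{\eta^{-1}+\log(1+\varepsilon^{-1})\},\qquad 0\le G_0'(v)\le\eta^{-1}+(1-v+\varepsilon)^{-1}.$$

Define $\Lambda(r,v)=\sum_i\{G_0(v_i)+G_0'(v_i)(r_i-v_i)\}$. Since $E(|r_i-v_i|\mid X)=2\nu_i$, in both cases we obtain

$$\sum_i|G_0(v_i)|\lesssim nL,\qquad E_t|\Lambda(r,v)|\lesssim nL,\qquad |\Lambda(r,v)|\lesssim e^{3L}. \tag{S-3}$$

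Realize all signal strengths together through $Y_t=t\Sigma^{-1}r+\Sigma^{-1/2}B_t$, where $B$ is a standard Brownian motion. The posterior given the path up to time $t$ is proportional to

$$\Pi(r)\exp\{\langle Y_t,r\rangle-t\,r^T\Sigma^{-1}r/2\}.$$

Its mean $v$ is a martingale with quadratic variation rate $C\Sigma^{-1}C\succeq C^2$. By Itô's formula, $\Psi(t)=E_t\sum_iG_0(v_i)$ satisfies

$$\Psi'(t)=\tfrac12E_t\sum_iG''(v_i)\,(C\Sigma^{-1}C)_{ii}\ge\tfrac14\mathcal F(t).$$

Integrating and using (S-3) proves the first bound.

For the second bound we may assume $\Sigma=I$. At strength $s$, write the data as $U=\sqrt s\,r+Z$. Let $\bar v(\cdot)$ be the posterior mean function for the fixed strength $t$. Convexity of $G_0$ gives $\Psi(s)\ge E_s\Lambda(r,\bar v(U))$, with equality at $s=t$. The two sides therefore have the same derivative at $t$, that is,

$$\Psi'(t)=\frac1{2\sqrt t}\,E_t\big[\Lambda(r,v)\,r^TZ\big].$$

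Given $r$, the variable $r^TZ$ is centered normal with variance at most $K$. Split the expectation at $|r^TZ|=\sqrt{6KL}$. By (S-3), the two parts are $\lesssim nL\sqrt{KL}$ and $\lesssim e^{3L}\sqrt K e^{-3L}$. This proves the second bound. ∎

### S-2.2 Changes to the list near its cutoff

The next two lemmas concern the reduced model, with $t\ge t_0$. For a threshold $c$ and a vector $d\in[-1,1]^m$, put

$$A_c(d)=\sum_i|d_i|\,|v_i-c|.$$

Let $\Gamma_c=\Gamma_c(y)$ be the smallest number, at least $1$, such that

$$d^TCd\le\Gamma_c\{A_c(d)+\Gamma_c\}\qquad\text{for all }d\in[-1,1]^m. \tag{S-4}$$

Let $\mathcal G=\{\eta+j/n:j=0,1,\dots\}\cap[\eta,1-\varepsilon]$, and put $\Gamma=\max_{c\in\mathcal G}\Gamma_c$. Note that $|\mathcal G|\le n+1\le e^L$.

**Lemma S.2.** $E_t\Gamma^2\lesssim L^4\{1+\mathcal F(t)\}$.

*Proof.* **Step 1: $\log\Gamma_c$ is 2-Lipschitz in $y$ for the $\ell^1$ norm.**

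Let $\tau=\|y'-y\|_1<\log2$, and use primes for quantities computed at $y'$. The ratio $\rho$ of the posterior at $y'$ to the posterior at $y$ lies in $[e^{-\tau},e^\tau]$. Hence $d^TC'd\le e^\tau d^TCd$.

Put $\tilde d_i=|d_i|\operatorname{sign}(v_i'-v_i)$. By the Cauchy–Schwarz inequality and (S-4),

$$|A_c'(d)-A_c(d)|\le\tilde d^T(v'-v)=\operatorname{Cov}(\tilde d^Tr,\rho\mid y)\le(e^\tau-1)\{A_c(d)+\Gamma_c\}.$$

It follows that $A_c(d)+\Gamma_c\le\{A_c'(d)+\Gamma_c\}/(2-e^\tau)$. Therefore $\Gamma_c'\le\Gamma_c\,e^\tau/(2-e^\tau)$. Subdividing an arbitrary segment into short pieces proves the claim.

**Step 2: a deterministic bound on $\Gamma_c$.**

For $c\in\mathcal G$, put

$$x_i=|\ell_i-\operatorname{logit}c|,\qquad a_i=\min\{1,\max(x_i,1/n)\}.$$

If $v_i\le c$, then $c-v_i=c(1-v_i)(1-e^{-x_i})$ and $\omega_i\le4c(1-v_i)$. The case $v_i>c$ is symmetric. In both cases,

$$|v_i-c|\ge\omega_i\min(1,x_i)/8.$$

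If $x_i<1$, then $v_i\ge\eta/e$ and $1-v_i\ge\varepsilon/e$, so $\omega_i\lesssim\nu_i\le v_i$. Consequently,

$$\sum_i|d_i|\,\omega_ia_i\le8A_c(d)+\frac1n\sum_{i:\,x_i<1/n}\omega_i\lesssim A_c(d)+1.$$

Call a pair $(i,j)$ *tight* if $x_i<1$, $x_j<1$ and $C_{ij}^2>\nu_i\nu_j/2$. For a tight pair,

$$|C_{ij}|\le\frac{\sqrt2\,C_{ij}^2}{\sqrt{\nu_i\nu_j}}\lesssim\frac{C_{ij}^2}{\omega_i\omega_j}.$$

Define

$$F=\sum_{i,j}\frac{C_{ij}^2}{\omega_i\omega_j},\qquad H_c=\sum_{(i,j)\text{ not tight}}\frac{C_{ij}^2}{\omega_i\omega_j\,a_ia_j}.$$

The arithmetic–geometric mean inequality gives $E_tF\le\mathcal F(t)$. Applying the Cauchy–Schwarz inequality to the pairs that are not tight, we get

$$d^TCd\lesssim F+\{A_c(d)+1\}\sqrt{H_c}.$$

Therefore

$$\Gamma_c^2\lesssim1+F+H_c. \tag{S-5}$$

**Step 3: a stable choice of the worst threshold.**

Put $w_c=\Gamma_c^L/\sum_{c'\in\mathcal G}\Gamma_{c'}^L$. By Hölder's inequality,

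$$\sum_cw_c\Gamma_c^2\ge|\mathcal G|^{-2/(L+2)}\,\Gamma^2\ge e^{-2}\Gamma^2.$$

By Step 1, $\log w_c$ is $4L$-Lipschitz. In view of (S-5) and $\sum_cw_c=1$, it remains to prove, for every $c,i,j$, that

$$E_t\Big[w_c\,\frac{C_{ij}^2}{\omega_i\omega_j}\,\phi\Big]\lesssim L^4\,E_t\Big[w_c\,\frac{C_{ij}^2}{\omega_i\omega_j}\Big],
\qquad \phi=\frac{1\{(i,j)\text{ not tight}\}}{a_ia_j}. \tag{S-6}$$

For $i=j$ we have $\phi\le1$, so (S-6) holds.

**Step 4: proof of (S-6) for $i\ne j$.**

Fix all coordinates other than $(y_i,y_j)$, and work in that plane. The posterior probabilities of $(r_i,r_j)$ have the form $p_{ab}\propto\pi_{ab}e^{ay_i+by_j}$, and $C_{ij}=p_{00}p_{11}-p_{01}p_{10}$. So either $C_{ij}$ vanishes on the whole plane, and there is nothing to prove, or

$$\partial_i\log|C_{ij}|=1-2v_i,\qquad\partial_j\log|C_{ij}|=1-2v_j.$$

By (S-1), all partial derivatives of $\log\omega_i$ and $\log\omega_j$ are bounded by $1$ in absolute value.

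Put $\Phi=f\,w_c\,C_{ij}^2/(\omega_i\omega_j)$ and $\mathcal Q=[-1/L,1/L]^2$. The Lipschitz bounds and (S-2) show that $\Phi(y)\lesssim\Phi(y+u)+\Phi(y-u)$ for $u\in\mathcal Q$. Averaging over $u$ and using Fubini's theorem,

$$\int\Phi\,\phi\ \lesssim\ \Big(\int\Phi\Big)\,L^2\sup_y\int_{y+\mathcal Q}\phi. \tag{S-7}$$

Let $q_i=1\{x_i<1\}/\max(x_i,1/n)$. As a function of $\ell_i$, it has integral $2(1+\log n)\le4L$. Also,

$$\phi\le1+q_i+q_j+q_iq_j\,1\{C_{ij}^2\le\nu_i\nu_j/2\}.$$

Since $\ell_i=y_i+h_i$, integrating first in $y_i$ gives $\int_{y+\mathcal Q}q_i\le8$. The same bound holds for $q_j$.

Consider the last term. If the support of $(r_i,r_j)$ lies on a line, then $C_{ij}^2=\nu_i\nu_j$ everywhere, and the term vanishes. Otherwise $(y_i,y_j)\mapsto(v_i,v_j)$ is the gradient of a strictly convex function. Hence $(y_i,y_j)\mapsto(\ell_i,\ell_j)$ is injective. Its Jacobian is $1-C_{ij}^2/(\nu_i\nu_j)$, which is at least $1/2$ where the indicator is nonzero. By a change of variables, the last term has integral at most $2(4L)^2$ over the whole plane.

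The supremum in (S-7) is thus $\lesssim L^2$. Integrating over the remaining coordinates proves (S-6). ∎

### S-2.3 Fluctuations of the marginal list

For a bounded function $g$, let $\sigma(g)$ be the posterior standard deviation of $\sum_ir_ig(\ell_i)$. Put

$$b_0=\lfloor\operatorname{logit}\eta\rfloor,\qquad b_1=\lceil\operatorname{logit}(1-\varepsilon)\rceil.$$

Let $\mathcal I$ consist of all half-open dyadic intervals in $[b_0,b_1)$ with lengths $1,\frac12,\dots,2^{-\lceil\log_2n\rceil}$. Both $b_1-b_0$ and the number of lengths are $\lesssim L$.

**Lemma S.3.** $\sum_{I\in\mathcal I}E_t\,\sigma(1_I)^2\lesssim L\,\mathcal F(t)$.

*Proof.* We use the following consequence of Stein's identity (Stein, 1981; Nualart, 2006, Section 1.3). Let $z$ be standard normal in $\mathbb R^m$, and let $U:\mathbb R^m\to\mathbb R^m$ be smooth with bounded first derivatives. Then $\mathcal D(U)=\sum_i(z_iU_i-\partial U_i/\partial z_i)$ satisfies

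$$E\,\mathcal D(U)^2\le E|U|^2+E\sum_{i,j}(\partial U_i/\partial z_j)^2. \tag{S-8}$$

We apply it conditionally on $r$, with $y=t(r-\frac12\mathbf 1)+\sqrt t\,z$.

Fix $J=[b,b+1)$ with $b$ an integer, and put $J^+=[b-1,b+2]$. We claim that, for disjoint intervals $I\subset J$,

$$\sum_IE_t\,\sigma(1_I)^2\lesssim E_t\sum_i1\{\ell_i\in J^+\}\,|\nabla\ell_i|^2. \tag{S-9}$$

Since $\ell_i$ has a density, we may replace each $1_I$ by a smooth function $g$ with $0\le g\le1_I$, and then pass to the limit. Choose a smooth $\chi$ with $1_J\le\chi\le1_{J^+}$ and $|\chi'|\le2$.

Write $\langle\cdot\rangle_h$ for expectation under $\ell\sim N(h+t/2,t)$. For $h=h_i$, this is the law of $\ell_i$ given $r_i=1$ and $y_{-i}$. Put

$$\lambda(h)=\langle g\rangle_h/\langle\chi\rangle_h.$$

The functions $\lambda$ belonging to the different intervals are nonnegative and sum to at most $1$. Since $\langle g-\lambda\chi\rangle_h=0$, differentiation gives

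$$|\lambda'(h)|=\frac{\big|\langle(g-\lambda\chi)(\ell-b)\rangle_h\big|}{t\,\langle\chi\rangle_h}\le\frac{4\lambda(h)}t. \tag{S-10}$$

We split $g(\ell_i)$ into the smooth part $\lambda(h_i)\chi(\ell_i)$ and a remainder.

**The smooth part.** Take $U_i=\lambda(h_i)\chi(\ell_i)$, a function of $y$ alone. Then $\mathcal D(U)+\sqrt t\sum_ir_iU_i$ is also a function of $y$ alone. Hence (S-8), (S-1) and (S-10) give

$$E_t\operatorname{Var}\Big(\sum_ir_iU_i\,\Big|\,y\Big)\le\frac{E_t\,\mathcal D(U)^2}t\lesssim E_t\sum_i\lambda(h_i)^2\,1\{\ell_i\in J^+\}\,|\nabla\ell_i|^2.$$

Here we used $|\nabla\ell_i|\ge\partial_i\ell_i=1$. Summed over the intervals, these bounds are at most the right side of (S-9).

**The remainder.** For scalar $z$, put

$$\psi(z,h)=\{g-\lambda(h)\chi\}(h+t/2+\sqrt t\,z).$$

Let $\|\cdot\|$ be the $L^2$ norm for standard normal $z$. For each $h$, the function $\psi$ has mean zero, and

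$$\|\psi\|^2\le\langle g^2\rangle_h+\lambda^2\langle\chi^2\rangle_h\le2\langle g\rangle_h.$$

Let $\mathsf H_p$ be the Hermite polynomials, with $\|\mathsf H_p\|^2=p!$. Define the operator $\mathcal S$ by $\mathcal S\mathsf H_p=\mathsf H_{p-1}$ and $\mathcal S\mathsf H_0=0$. In this basis, $\mathcal S$ and $\partial_z\mathcal S$ have norm at most $1$. The operator $\mathcal S\partial_z$ sends $\mathsf H_p$ to $p\mathsf H_{p-2}$ for $p\ge2$, so it has norm $\sqrt2$.

The function $W=\mathcal S\psi$ solves $zW-\partial_zW=\psi$. It equals $e^{z^2/2}\int_z^\infty\psi(x,h)e^{-x^2/2}dx$, and is smooth with bounded first derivatives. Moreover,

$$\partial_h\psi=t^{-1/2}\partial_z\psi-\lambda'(h)\chi.$$

By (S-10), $\|\lambda'\chi\|^2\le16\langle g\rangle_h/t^2$. The operator bounds now yield

$$\|W\|^2+\|\partial_zW\|^2+t\,\|\partial_hW\|^2\lesssim\langle g\rangle_h.$$

Take $U_i=r_iW(z_i,h_i)$. Since $h_i$ does not depend on $z_i$,

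$$\mathcal D(U)=\sum_ir_i\{g(\ell_i)-\lambda(h_i)\chi(\ell_i)\}.$$

For $j\ne i$ we have $\partial U_i/\partial z_j=r_i\sqrt t\,(\partial_hW)\,\partial_j\ell_i$. The vector $\nabla\ell_i$ depends only on $y_{-i}$. Integrating first over $z_i$ in the $i$-th terms of (S-8) therefore gives

$$E_t\,\mathcal D(U)^2\lesssim E_t\sum_ir_i\,\langle g\rangle_{h_i}|\nabla\ell_i|^2=E_t\sum_ir_i\,g(\ell_i)\,|\nabla\ell_i|^2.$$

The posterior variance of the remainder is at most its posterior second moment. Summing over the disjoint intervals completes the proof of (S-9).

Finally, if $\ell_i\in[b_0-1,b_1+1]$, then $\omega_i\lesssim\nu_i$. In that case (S-1) gives $|\nabla\ell_i|^2\lesssim\sum_jC_{ij}^2/\omega_i^2$. Each point lies in at most four of the sets $J^+$. Summing (S-9) over the unit intervals $J$ and over the dyadic lengths proves the lemma. ∎

## S-3 Proofs of the main results

### S-3.1 Proof of Theorem 3.1

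We first show that

$$E_t\Delta_\eta^2\lesssim L^4\{1+\mathcal F(t)\}. \tag{S-11}$$

We may work in the reduced model. Let $c^*=v_{(k)}\ge\eta$, so that $k\le n$.

If $c^*\ge1-\varepsilon$, the posterior mean and standard deviation of $V(M_k)$ are at most $k\varepsilon$ and $k\sqrt\varepsilon$. Both quantities in (2) are then at most $1$. Suppose from now on that $c^*<1-\varepsilon$, and choose $c\in\mathcal G$ within $1/n$ of $c^*$.

**Comparison with a joint rule.** For $|S|=k$, put $d=1_S-1_{M_k}$ and $A=A_{c^*}(d)$. Then $V(M_k)-V(S)=d^Tr$. Since $\sum_id_i=0$, its posterior mean is

$$\sum_id_i(v_i-c^*)=-A.$$

Also $\|d\|_1\le2n$, so $A_c(d)\le A+2$. By (S-4), the posterior variance is at most $\Gamma A+3\Gamma^2$. Using $x_+=(|x|+x)/2$, we obtain

$$E\{(d^Tr)_+\mid y\}\le\tfrac12\Big\{\sqrt{A^2+\Gamma A+3\Gamma^2}-A\Big\}\le\Gamma.$$

**Variance of the marginal list.** We use a dyadic decomposition of Rademacher–Menshov type. Let $I^*$ be the shortest interval in $\mathcal I$ that contains $\operatorname{logit}c^*$. The list $M_k$ is the disjoint union of three parts:

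1. The indices with $\ell_i\ge b_1$. Their contribution has standard deviation at most $n\sqrt\varepsilon=1$.
2. The indices with $\ell_i$ to the right of $I^*$ and below $b_1$. This range is a disjoint union of $O(L)$ intervals from $\mathcal I$.
3. A set $T$ of indices with $\ell_i\in I^*$. These satisfy $|v_i-c|\le2/n$, so $A_c(1_T)\le2$. By (S-4), their contribution has variance at most $3\Gamma^2$.

The triangle and Cauchy–Schwarz inequalities give, simultaneously for all such $k$,

$$\operatorname{Var}\{V(M_k)\mid y\}\lesssim\Gamma^2+L\sum_{I\in\mathcal I}\sigma(1_I)^2.$$

Lemmas S.2 and S.3 now prove (S-11). Combining (S-11) with Lemma S.1 gives (3) and (4) for $\eta>0$.

**The case $\eta=0$.** Put $\eta'=(m+2)^{-2}$. Suppose that $v_{(k)}<\eta'$. For every $S$ of size $k$,

$$V(M_k)-V(S)\le\sum_{i\notin M_k}r_i,$$

and the right side has posterior mean at most $m\eta'\le1$. The members of $M_k$ with $v_i<\eta'$ contribute standard deviation at most $m\sqrt{\eta'}\le1$, and the other members form a list covered by $\Delta_{\eta'}$. Hence $\Delta_0\le\Delta_{\eta'}+1$. For $\eta'$, the parameters of the theorem are $n=m+2$ and $L=3\log(m+2)$. The result follows. ∎

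### S-3.2 Proof of Corollary 3.2

Put $\mu_j=E\{V(M_j)\mid X\}$. By (2), $E[\{\mu_k-V(S)\}_+\mid X]\le2\Delta$. Since $V(S)\le u$ with posterior probability at least $1/2$, this gives

$$\mu_k\le u+4\Delta. \tag{S-12}$$

For $j\le k$, Chebyshev's inequality gives

$$P\{V(M_j)>\mu_j+\alpha^{-1/2}\Delta\mid X\}\le\alpha. \tag{S-13}$$

Part (a) follows.

For (b), the ordering implies $\mu_j\le(j/k)\mu_k$. The stated condition therefore gives either $\mu_j\le u-\alpha^{-1/2}\Delta$ or $\mu_j\le\alpha(u+1)$. Use (S-13) in the first case and Markov's inequality in the second.

For (c), put $j=k-s$. If all $s$ discarded indices have $1-v_i\ge\gamma+\kappa$, then (S-12) gives

$$\mu_j\le\gamma j+4\Delta-s\kappa.$$

Otherwise every member of $M_j$ has $1-v_i<\gamma+\kappa$, and all but at most $D_\kappa$ of them have $1-v_i<\gamma-\kappa$. Then

$$\mu_j\le\gamma j-\kappa(j-2D_\kappa)\le\gamma j-s\kappa.$$

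In both cases $\mu_j\le\gamma j-\alpha^{-1/2}\Delta$, and (S-13) applies.

To bound $E_tD_\kappa$, use the reduced model. The event $|1-v_i-\gamma|\le\kappa$ implies $v_i\ge(1-\gamma)/2$. It also confines $\ell_i$ to an interval $I$ whose length is at most $\kappa$ times a constant depending on $\gamma$. Given $r_i=1$ and $y_{-i}$, the variable $\ell_i$ is normal with variance $t$. So the event has probability at most

$$\frac2{1-\gamma}\,P(r_i=1,\ \ell_i\in I)\le\frac{2|I|}{(1-\gamma)\sqrt{2\pi t}}\,P(r_i=1).$$

Summing over $i$ completes the proof. ∎

### S-3.3 Proof of Theorem 4.1

Here $y_i=tX_i-t/2$ is the log likelihood ratio of the $i$-th observation.

**(a)** The construction uses the difficulty of detecting about $\sqrt k$ fixed-size shifts among $k$ observations; compare Donoho and Jin (2004). Divide the hypotheses into independent groups $A$ and $B$, each of size $k$.

- With probability $1-\beta$, group $A$ is *clean*, meaning that all its alternatives are true. Otherwise it is *contaminated*, and its hypotheses are independently null with probability $p=k^{-1/2}$.
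- In group $B$, the hypotheses are independently null with probability $k^{-1/2-\zeta}$.

We have $P\{V(A)>0\}\le\beta$, so Markov's inequality gives assertion 2.

The likelihood ratio of contaminated to clean is $\prod_{i\in A}(1+p\xi_i)$, where $\xi_i=e^{-y_i}-1\ge-1$. Under the clean law, the $\xi_i$ are independent with mean zero and variance $e^t-1$. For $p\le1/2$, the logarithm of the ratio is at least

$$p\sum_i\xi_i-p^2\sum_i\xi_i^2=O_P(1).$$

Under the contaminated law, the ratio is below $x$ with probability at most $x$. Hence the posterior probability of contamination is bounded away from zero in probability.

Also $\max_i|y_i|=O_P(\sqrt{\log k})$. Therefore, uniformly within each group,

$$1-v_i=k^{-1/2+o_P(1)}\quad(i\in A),\qquad 1-v_i=k^{-1/2-\zeta+o_P(1)}\quad(i\in B).$$

So $M_k=B$ with probability tending to one. Since $V(B)=(1+o_P(1))k^{1/2-\zeta}$, comparison with $A$ proves assertion 1.

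On the same event, any list $M_j$ with $j\ge k^{1/2+a+2\zeta}$ contains at least $k^{1/2+a+2\zeta}$ members of $B$. Their states are independent under the posterior, and their expected number of nulls is at least $k^{a+\zeta-o_P(1)}$. Chebyshev's inequality proves assertion 3.

**(b)** Take $N=\lceil e^{tK/2}\rceil$ disjoint blocks of size $K$. Choose one block uniformly at random, and let exactly its alternatives be true.

The sum $T$ of the $y_i$ over the true block is $N(tK/2,tK)$. The sums $T_j$ over the other blocks are independent $N(-tK/2,tK)$ variables. The true block has posterior odds $e^T/R$, where $R=\sum_je^{T_j}$ is independent of $T$.

Since $ER=N-1\le e^{tK/2}$, we have $\log R\le tK/2+\sqrt K$ with probability tending to one. The Gaussian tail estimate gives

$$(N-1)\,P(T_j>tK/2-\sqrt K)\ge c_1K^{-1/2}e^{\sqrt K}\longrightarrow\infty,$$

where $c_1>0$ depends on $t$. So $\log R\ge tK/2-\sqrt K$ with probability tending to one as well.

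Within distance $\sqrt K+1$ of $tK/2$, the density of $T$ is at least $c_2K^{-1/2}$, with $c_2>0$ depending on $t$. Hence $0<T-\log R<\log2$ with probability at least a constant multiple of $K^{-1/2}$. On this event the true block has posterior probability in $(1/2,2/3)$. It is then the list $M_K$, and $\operatorname{Var}\{V(M_K)\mid X\}\ge2K^2/9$. This proves (b). ∎

### S-3.4 Proof of Theorem 5.1

We use a small amount of further data to assess a set that has already been selected, as in data fission (Leiner et al., 2025). The further data are only a device of the proof.

Let $(\mathcal H_t)$ be the filtration of $Y_t=t\Sigma^{-1}\theta+\Sigma^{-1/2}B_t$. The variable $Y_t$ is sufficient at time $t$ and is equivalent to $X$ at strength $t$. Fix $0<\tau<t_0$ and $\epsilon>0$.

The function $h(x)=\{1-\operatorname{dist}(x,\Theta_0)/b\}_+$ is bounded by $1$ and is $1/b$-Lipschitz. Choose a kernel $q$ with $\int q=1$, with a smooth compactly supported Fourier transform $\hat q$, and with $\int|xq(x)|\,dx\le b\epsilon$. Then $\|h*q-h\|_\infty\le\epsilon$.

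Let $\tilde q$ have Fourier transform $\hat q(\xi)e^{\xi^2/2\tau}$, and put $g=h*\tilde q$. The function $g$ is bounded by $D=\|\tilde q\|_1<\infty$, which depends only on $b,\epsilon,\tau$. By construction,

$$Eg\{x+N(0,1/\tau)\}=(h*q)(x).$$

Add independent $N(0,(I-\Sigma)/\tau)$ noise to $\Sigma(Y_{t+\tau}-Y_t)/\tau$. This produces $\tilde X=\theta+N(0,I/\tau)$, with noise independent of $\theta$ and $\mathcal H_t$. For any $\mathcal H_t$-measurable set $S$ of size $k$,

$$E\Big|V(S)-\sum_{i\in S}g(\tilde X_i)\Big|\le k\epsilon+D\sqrt k+N_b.$$

The mean absolute error of a conditional mean is at most twice that of any estimator based on the same information. Writing $\bar V=V/k$, we conclude that

$$E\big|\bar V(S)-E\{\bar V(S)\mid\mathcal H_{t+\tau}\}\big|\le\rho:=2\big(\epsilon+D/\sqrt k+N_b/k\big). \tag{S-14}$$

Let $S_t$ be the marginal list of size $k$ at time $t$, and put $w(t)=E\bar V(S_t)$. This function is nonincreasing, with values in $[0,1]$. The list $S_{t+\tau}$ minimizes the posterior mean of $\bar V$ at time $t+\tau$. So (S-14) gives

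$$w(t+\tau)\le E\min\{\bar V(S_t),\bar V(S)\}+2\rho,$$

or equivalently

$$E\{\bar V(S_t)-\bar V(S)\}_+\le w(t)-w(t+\tau)+2\rho. \tag{S-15}$$

This bounds the first term of $R_k(t)$.

For the second term, apply (S-15) with $S=S_{t-\tau}$ and use $|x|=2x_+-x$. This gives

$$E|\bar V(S_t)-\bar V(S_{t-\tau})|\le2\{w(t-\tau)-w(t+\tau)\}+4\rho.$$

By (S-14), $\bar V(S_{t-\tau})$ is within $\rho$ in $L^1$ of an $\mathcal H_t$-measurable variable. The second term of $R_k(t)$ is therefore at most $4\{w(t-\tau)-w(t+\tau)\}+10\rho$. Altogether,

$$R_k(t)\le5\{w(t-\tau)-w(t+\tau)\}+12\rho.$$

The difference in braces has integral at most $2\tau$. Thus the average of $R_k$ over the window is at most

$$\frac{10\tau}\delta+24\epsilon+\frac{24D}{\sqrt k}+\frac{24N_b}k.$$

Let $\epsilon_k$ be the infimum of the sum of the first three terms over $\tau$ and $\epsilon$. Then $\epsilon_k\to0$, which completes the proof. ∎
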